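\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ve}{{\bf e}}

\begin{document}

\title{Rayleigh-Ritz Calculation of Effective Potential, Uniformly in the Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Rayleigh-Ritz scheme for the effective potential of the Kramers
model and prove that it converges uniformly over all values of the current $j$.
With $N$ Hermite and $P$ Fourier orders the error is
$O(e^{-c_1N^{3/4}\sqrt{\ln N}}+e^{-c_2P\ln P})$, in any dimension and with no small
parameter. The usual fixed basis is proved to converge at bounded bias, but its
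error is infinite for $|j|>2\sqrt N$.
\end{abstract}

\maketitle

The {\em effective potential} of a steady state gives the rate at which large
fluctuations of a time average become improbable. For weak noise it follows from
the action of Onsager \& Machlup \cite{OM}. For strong noise it is the Legendre
transform of the leading eigenvalue of a non-Hermitian operator \cite{DV,Wu}, and
Eyink \cite{Ey} proposed to compute this eigenvalue by a Rayleigh-Ritz method.
Alexander \& Eyink \cite{AE} carried out the calculation for the current in the
Kramers model, in the Hermite-Fourier basis of Risken \& Vollmer \cite{RV}. They
observed rapid numerical convergence over a finite range of currents. Fischer,
Pietzonka \& Seifert \cite{FPS} later used the same basis, derived upper bounds on
the potential, and saw its tails approach a parabola. The rigorous theory has
treated other problems. Roussel \& Stoltz \cite{RS} bounded the Galerkin error for
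Poisson equations in equilibrium, while Iacobucci, Olla \& Stoltz \cite{IOS}
remarked that no error estimates were available for the eigenvalues of the driven
model. Ferr\'e \& Stoltz \cite{FS} estimated the time-step error in the leading
eigenvalue of Feynman-Kac semigroups. Recently Chhatoi \& Steidl \cite{CS} obtained
convergent sum-of-squares bounds for reversible overdamped dynamics, one value of
the bias at a time. We know of no error estimate for the Rayleigh-Ritz potential
of a driven inertial system, and of no convergent scheme for it whose error is
uniform over an unbounded range of currents.

We shall supply both for the {\em Kramers model} in any dimension $d$,
\be \ddot x+\gamma\dot x+\nabla U(x)=F+\Gamma(t),\qquad
\langle\Gamma_i(t)\Gamma_k(t')\rangle=2\gamma\Theta\,\delta_{ik}\delta(t-t'). \label{Keq}\ee
Here $x$ lies on the torus $[0,2\pi)^d$, and $U$ is a real trigonometric polynomial
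of zero mean with wave vectors $|p|\le q$, $q\ge1$. Analytic potentials are treated
at the end. The model of \cite{AE} has $d=q=1$ and $U=-U_0\cos x$; larger $d$
includes several interacting ions. We rescale time so that $\Theta=1$. The friction
$\gamma>0$, the force $F$ and the potential are fixed but arbitrary.

The steady-state probability that the velocity $v=\dot x$ averages to $j$ over a
long time $T$ is of order $e^{-TV[j]}$, where
\be V[j]=\sup_h\{h\cdot j-\lambda[h]\},\qquad
\lambda[h]=\lim_{T\to\infty}\frac1T\ln\Big\langle\exp\Big(h\cdot\int_0^Tv\,dt\Big)\Big\rangle. \label{Vdef}\ee
The function $\lambda[h]$ is the leading eigenvalue of the biased backward operator
\be \cL_h=v\cdot\nabla_x+(F-\nabla U-\gamma v)\cdot\nabla_v+\gamma\Delta_v+h\cdot v. \label{Lh}\ee
For $U=0$ one has $\lambda_f[h]=(|h|^2+h\cdot F)/\gamma$ and
$V_f[j]=|\gamma j-F|^2/4\gamma$.

The Rayleigh-Ritz method makes $\int\Psi^R\cL_h\Psi^L\,dx\,dv$ stationary, at fixed
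overlap and fixed $h$, over trial states $\Psi^{R,L}$. Let $w$ be the standard
Gaussian density, and let $\Pi$ project onto the span of the functions
$He_n(\cdot)e^{ip\cdot x}/\sqrt{n!}$ with $n_1+\dots+n_d\le N$ and $|p|\le P$. We
write $\#$ for $N,P$. The choice of \cite{AE} is $\Psi^L=f^L(x,v)$ and
$\Psi^R=w(v)f^R(x,v)$, with $f^{L,R}$ in the range of $\Pi$. It cannot succeed for
large currents. Since $\|\Pi\,h\cdot v\,\Pi\|\le2\sqrt N|h|$, every eigenvalue of
$\Pi\cL_h\Pi$ has real part at most $C_\#+2\sqrt N|h|$. The Legendre transform of
any eigenvalue branch is therefore $+\infty$ for $|j|>2\sqrt N$, whereas the true
$V[j]$ is finite. Every finite basis that is independent of $h$ fails likewise at
large $|j|$, because its matrix is affine in $h$.

We therefore let the trial states move with the bias. Put
\be u=\frac{F+2h}{\gamma},\qquad c=v-u,\qquad
G_h=\exp\Big(\frac{h\cdot v}{\gamma}+\frac{U(x)}2\Big), \ee
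and take
\be \Psi^L=G_h\,f^L(x,c),\qquad \Psi^R=G_h^{-1}w(c)\,f^R(x,c). \label{trial}\ee
Hermite expansions about a mean velocity go back to Grad \cite{Grad} and are used
adaptively in plasma physics \cite{PDM}. Conjugation by half the Boltzmann factor is
familiar from fluctuation theorems \cite{Ku,LS}. Combined as in Eq.~(\ref{trial}),
the two devices remove $h$ from all terms but one. With $a=\nabla_c$,
$a^\dagger=c-\nabla_c$ and $\cN=a^\dagger\cdot a$, the substitutions
$\nabla_v\to\nabla_c+h/\gamma$ and $\nabla_x\to\nabla_x+\nabla U/2$ in
Eq.~(\ref{Lh}) give
\be G_h^{-1}\cL_hG_h=\lambda_f[h]+K_u,\qquad
K_u=(u+c)\cdot\nabla_x-\gamma\cN+\tfrac12\nabla U\cdot(a^\dagger-a)+\frac{F\cdot\nabla U}{2\gamma}. \label{gauge}\ee
The bias enters $K_u$ only through $u\cdot\nabla_x$, which is anti-Hermitian and
commutes with $\Pi$. For the cosine potential the matrix to be diagonalized is
\begin{align}
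(K_u)_{np,n'p'}={}&\Big[(ipu-\gamma n)\delta_{pp'}+\frac F\gamma s_{pp'}\Big]\delta_{nn'}
+\sqrt n\,(ip\,\delta_{pp'}+s_{pp'})\,\delta_{n,n'+1}\nonumber\\
&+\sqrt{n+1}\,(ip\,\delta_{pp'}-s_{pp'})\,\delta_{n,n'-1},
\end{align}
with $s_{pp'}=U_0(\delta_{p,p'+1}-\delta_{p,p'-1})/4i$. It has the same size and
block tridiagonal form as the matrix of \cite{AE}.

Let $\mu_\#(u)$ be the largest real part of an eigenvalue of the matrix $\Pi K_u\Pi$.
Set $\lambda_\#[h]=\lambda_f[h]+\mu_\#(u)$, and let $V_\#$ be its Legendre
transform. Completing the square gives
\be V_\#[j]=V_f[j]-\min_u\Big\{\mu_\#(u)+\frac\gamma4|u-j|^2\Big\}. \label{Vsharp}\ee
We assume $N^{1/2}\le P\le N^2$, a range that contains the balanced choice
$P\approx N^{3/4}$, and define
\be \varepsilon_\#=\exp\Big(-\sqrt{\frac{\gamma}{3q}}\,N^{3/4}\sqrt{\ln N}\Big)
+\exp\Big(-\frac{2}{3q}P\ln P\Big). \ee
We shall prove that there is an $N_0$, depending only on $\gamma,F,U$, such that
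the following hold for $N\ge N_0$. No constant depends on $N$, $P$, $h$ or $j$,
except as stated in (iv).

(i) {\em For each $\theta<1$ there is a constant $C$ such that}
\be \sup_{j\in\bR^d}\big|V_\#[j]-V[j]\big|\le C\varepsilon_\#^{\,\theta}. \label{main}\ee
{\em A bound of the same form holds for $\lambda_\#-\lambda$ and for each of its
derivatives, uniformly in $h\in\bR^d$.}

(ii) {\em The number $\mu_\#(u)$ is a simple eigenvalue, and the real parts of all
other eigenvalues lie below it by a fixed amount. Both $V_\#$ and $V$ are
real-analytic, with Hessians between two positive constants. The fluctuation
symmetry $V_\#[-j]=V_\#[j]+F\cdot j$ holds exactly.}

(iii) {\em For $d=1$ the error decays in the tails: if $N\ge2m$ and $P\ge mq$, then
$|V_\#[j]-V[j]|\le C_m(1+|j|)^{-2m}$. Moreover, with an overbar for the average
over $x$,}
\be V[j]=\frac{(\gamma j-F)^2}{4\gamma}+\frac{\gamma\,\overline{U^2}}{4j^2}+O(j^{-4}),
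\qquad |j|\to\infty. \label{tail}\ee

(iv) {\em In the fixed basis of \cite{AE}, the eigenvalue branch through $0$ at
$h=0$ converges to $\lambda[h]$ with error $C\varepsilon_\#^{\,\theta}$ on every
bounded set of $h$. Here $C$ and $N_0$ depend on the set.}

The proof treats both bases together. We work in the $L^2$ space of the probability
measure $w(c)\,dc\,dx/(2\pi)^d$, put $\Lambda=(1+\cN)^{1/2}$, and consider all
operators
\be K=A_u+B,\qquad A_u=(u+c)\cdot\nabla_x-\gamma\cN,\qquad
B=\alpha(x)\cdot a+\beta(x)\cdot a^\dagger+\kappa(x). \label{class}\ee
Here $u\in\bR^d$ is arbitrary, and $\alpha,\beta,\kappa$ are real trigonometric
polynomials with wave vectors $|p|\le q$, bounded by a fixed constant. The word
``uniform'' and the constants $C$ refer to this whole class. It contains every $K_u$.
For bounded $h$ it also contains $\cL_h$, with $u=0$, $\alpha=F-\nabla U+h$,
$\beta=h$, $\kappa=0$. If $J$ is the reflection $c\to-c$, then $JK^\dagger J$ belongs
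to the class as well, and
\be JK_u^\dagger J=K_{-u}. \label{refl}\ee

Since $\|Bf\|\le C\|\Lambda f\|$ and the transport term is anti-Hermitian,
\be \re\langle f,Kf\rangle\le-\frac\gamma2\|\Lambda f\|^2+C\|f\|^2. \label{energy}\ee
The operator $A_u$ is the direct sum over Fourier modes $p$ of
$ip\cdot(u+c)-\gamma\cN$, each defined on the domain of $\cN$. Write
$R^A(z)=(z-A_u)^{-1}$. For $\re z\ge\gamma$ the function $f=R^A(z)g$ satisfies
\be \re z\,\|f\|^2+\gamma\|\cN^{1/2}f\|^2=\re\langle f,g\rangle, \label{free}\ee
so that $\|\Lambda R^A\|\le(\gamma\,\re z)^{-1/2}$. We fix $z_0\ge\gamma$ so large
that this bound gives $\|BR^A\|\le\frac12$ for $\re z\ge z_0$. There
\be R(z)\equiv(z-K)^{-1}=R^A(1-BR^A)^{-1}. \label{neumann}\ee
By Eq.~(\ref{energy}) and the Lumer-Phillips theorem, $K$ on the domain of $A_u$
generates a semigroup with $\|e^{tK}\|\le e^{Ct}$. Finite sums of basis functions
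form a core.

The operator $A_u$ generates the free process $Z_t=(x_t,c_t)$, with
$dx=(u+c)dt$ and $dc=-\gamma c\,dt+\sqrt{2\gamma}\,dW$. Our reference measure is its
stationary law, and $\bE$ will denote the stationary expectation. Note that
$e^{tA_u}=\tau_{ut}e^{tA_0}$, where $\tau$ is translation in $x$. Given $c_0$ and
$c_t$, the displacement $X_t=\int_0^tc\,ds$ is Gaussian, and each component has
variance
\be \sigma_t^2=2\gamma^{-2}\big[\gamma t-2\tanh(\gamma t/2)\big]\ge C^{-1}\min(t^3,t). \ee
On the mode $p$, therefore,
$|e^{tA_u}f|\le e^{-\sigma_t^2|p|^2/2}e^{-\gamma t\cN}|f|$ pointwise. As
$e^{-\gamma t\cN}$ is a Hilbert-Schmidt contraction, $e^{tA_0}$ is compact for $t>0$.
Integration over $t$ gives $\|R^A\|\le C|p|^{-2/3}$ on the mode $p\neq0$, the usual
hypoelliptic gain \cite{HN}. By Eq.~(\ref{free}),
\be \|\Lambda R^A(z)\|\le C|p|^{-1/3}\quad\hbox{on the mode }p\ne0,\qquad\re z\ge\gamma. \label{hypo}\ee

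For $f,g\ge0$ the full semigroup is given by the Feynman-Kac-Girsanov formula
\be \langle f,e^{tK}g\rangle=\bE\big[f(Z_0)M_t\,g(Z_t)\big],\qquad
\ln M_t=\int_0^t\frac{(\alpha-\beta)\cdot dW}{\sqrt{2\gamma}}
+\int_0^t\Big(\kappa+\beta\cdot c-\frac{|\alpha-\beta|^2}{4\gamma}\Big)ds. \label{FK}\ee
Every moment of $M_t$, positive or negative, is bounded uniformly on bounded time
intervals, because the coefficients are bounded and $c$ is Gaussian. To verify
Eq.~(\ref{FK}), take $f$ bounded. It\^o's formula gives
$\frac d{ds}\bE[f(Z_0)M_sg(Z_s)]=\bE[f(Z_0)M_s(Kg)(Z_s)]$ for $g$ in the core, and the
Schwarz inequality extends this to the domain of $K$. Hence
$\bE[f(Z_0)M_s(e^{(t-s)K}g)(Z_s)]$ is constant in $s$. Density and monotone
convergence give the general case.

We show first that the spectral gap of $K$ is uniform. Let $\cT=e^K$. By
Eq.~(\ref{energy}), $\int_0^1\|Be^{sK}f\|^2ds\le C\|f\|^2$. Duhamel's formula then
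gives
\be \|(1-\Pi)\cT\|\le\|(1-\Pi)e^{A_0}\|+C\Big(\int_0^1\|(1-\Pi)e^{sA_0}\|^2ds\Big)^{1/2}. \ee
The right side does not contain $u$, and it tends to zero as $N,P\to\infty$ by
dominated convergence. The same holds for $\cT^\dagger$. Thus $\Pi\cT\Pi\to\cT$
uniformly, and the norm closure of the set of all $\cT$ is a compact set of compact
operators. For bounded $f,g\ge0$, Eq.~(\ref{FK}) and the Schwarz inequality give
\be \langle f,\cT g\rangle\ge\big\langle\sqrt f,\tau_ue^{A_0}\sqrt g\big\rangle^2\big/\,\bE[M_1^{-1}]. \ee
The right side is continuous and periodic in $u$ apart from the bounded denominator,
and the free transition density is strictly positive. Every operator in the closure
therefore maps nonzero nonnegative functions to functions that are positive a.e.

By the Jentzsch-Krein-Rutman theorem \cite{MN}, the spectral radius of such a compact
operator is a positive, algebraically simple eigenvalue. It has positive right and
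left eigenfunctions and exceeds the modulus of every other eigenvalue. This
eigenvalue and its projector vary continuously with the operator, and the rest of
the spectrum is upper semicontinuous \cite{Kato}. Compactness of the closure makes
all the resulting bounds uniform. Since $e^{tK}$ commutes with $\cT$, we obtain a real
$\mu=\mu(K)$ with $|\mu|\le C$, and a uniform $\delta>0$, such that
\be K\phi=\mu\phi,\qquad K^\dagger\psi=\mu\psi,\qquad
\big\|e^{t(K-\mu)}-\phi\langle\psi,\cdot\rangle\big\|\le Ce^{-2\delta t}. \label{gap}\ee
Here $\|\phi\|=\langle\psi,\phi\rangle=1$, and {\em $\phi,\psi$ lie in a fixed compact
set of a.e.\ positive functions}. By Laplace transformation and Eq.~(\ref{energy}),
\be \|\Lambda R(z)\|\le C\quad\hbox{on}\quad
\Omega=\{\re z\ge\mu-\delta,\ |z-\mu|\ge\delta/2\}. \label{Omega}\ee
We increase $z_0$, if necessary, so that $z_0>\mu+\delta$.

By Eq.~(\ref{gap}), $\langle f,e^{tK}g\rangle$ grows at the rate $\mu$ for all nonzero
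$f,g\ge0$. For $\cL_0$ the function $\psi$ is the stationary density relative to the
reference measure. Hence the limit in Eq.~(\ref{Vdef}) exists and equals
$\mu(\cL_h)$. The similarity (\ref{gauge}) holds also for the semigroups, applied to
functions of compact support, by Girsanov's formula and $dU=\nabla U\cdot(u+c)dt$.
Writing $\mu(u)=\mu(K_u)$, we find
\be \lambda[h]=\lambda_f[h]+\mu(u),\qquad
\lambda[h+\xi]=\lambda_f[h]+\xi\cdot u+\mu(K_u+\xi\cdot c). \label{ident}\ee
On $\Omega$ we have $\|\xi\cdot c\,R(z)\|\le C|\xi|$. The last eigenvalue is
therefore analytic and bounded in a complex ball $|\xi|\le1/C$ \cite{Kato}. It
follows that $\mu(u)$ is real-analytic, and that each of its derivatives is bounded
on $\bR^d$. The G\"artner-Ellis theorem \cite{DZ} now identifies $V$ as the rate
function, and Eq.~(\ref{Vsharp}) holds for $V$ with $\mu$ in place of $\mu_\#$.

We show next that $\nabla^2\lambda\ge1/C$. For $K=K_u$, let $Q$ be the path measure
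on $[0,n]$ with density $e^{-n\mu}\psi(Z_0)M_n\phi(Z_n)$. Under $Q$ the process is
stationary and Markov. Fix a unit vector $\ve$ and put
$Y_k=\ve\cdot(X_k-X_{k-1})$. Then
$\bE_Q\exp(\xi\sum_{k\le n}Y_k)=e^{-n\mu}\langle\psi,e^{n(K_u+\xi\ve\cdot c)}\phi\rangle$.
The operator $e^{K_u+\xi\ve\cdot c}$ is analytic in $\xi$ by Duhamel's formula, and
its leading eigenvalue is simple. So $n^{-1}$ times the logarithm of this expression
converges uniformly for small complex $\xi$. By Eq.~(\ref{ident}),
$n^{-1}{\rm Var}_Q(\sum Y_k)\to\ve\cdot\nabla^2\lambda\,\ve$. Given $Z_0,\dots,Z_n$,
the $Y_k$ are independent, and the law of $Y_k$ depends only on $Z_{k-1},Z_k$. Hence
\be \ve\cdot\nabla^2\lambda\,\ve\ge\bE_Q(Y_1-\hat Y)^2,\qquad\hat Y=\bE_Q[Y_1|Z_0,Z_1]. \label{var}\ee
Choose a coordinate vector $\ve'$ with $|\ve\cdot\ve'|\ge d^{-1/2}$. The shift
$X_1\to X_1+2\pi\ve'$ leaves $Z_1$, and so $\hat Y$, unchanged. At least one of the
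two values of $X_1$ thus lies in the event $|Y_1-\hat Y|\ge\pi/\sqrt d$. If $\varrho$
is the Gaussian density of variance $\sigma_1^2$, this event has free probability at
least $p_0=\frac12\int\min\{\varrho(X),\varrho(X+2\pi\ve')\}dX>0$. For $n=1$ the
density of $Q$ exceeds a uniform $\eta_0>0$ outside a set of free probability
$p_0/2$. This follows from $\bE[M_1^{-1}]\le C$ and the compactness stated after
Eq.~(\ref{gap}). The right side of Eq.~(\ref{var}) is therefore at least
$\pi^2\eta_0p_0/2d$.

We now turn to the truncation, and show that it creates no spurious leading
eigenvalue. Let $R^A_\#$ and $R_\#$ be the resolvents of $\Pi A_u\Pi$ and
$K_\#=\Pi K\Pi$ on the range of $\Pi$, extended by zero. They too satisfy
Eqs.~(\ref{free}) and (\ref{neumann}). We claim that
\be \sup_{u,\ \re z=z_0}\big\|\Lambda\big(R^A_\#(z)-R^A(z)\big)\big\|\to0
\qquad\hbox{as }N,P\to\infty. \label{claim}\ee
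Both operators are diagonal in $p$, and Eq.~(\ref{hypo}) disposes of $|p|>P$. If the
claim fails, there are $N_k\to\infty$, modes $p_k$, real numbers $\omega_k$ and unit
vectors $g_k(c)$ with the following property. The solution $f_k$ of
\be (z_0+i\omega_k+\gamma\cN-ip_k\cdot c)f_k=g_k \label{mode}\ee
and its Galerkin approximation $f_k^\#$ of degree $N_k$ keep
$\|\Lambda(f_k-f_k^\#)\|$ bounded away from zero. By Eq.~(\ref{free}), $\Lambda f_k$
and $\Lambda f^\#_k$ are bounded, and $\Lambda^{-1}$ is compact on functions of $c$.
Along a subsequence, then, $g_k\to g$ weakly, while $f_k\to f$ and $f_k^\#\to f^\#$
strongly, with limits in the domain of $\Lambda$. For large $k$ both $f_k$ and
$f_k^\#$ satisfy Eq.~(\ref{mode}) when it is tested against any fixed polynomial.
After passing to a further subsequence there are two cases.

If $|p_k|+|\omega_k|\to\infty$, divide by this quantity. In the limit $f$ and $f^\#$
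are annihilated by multiplication with a nonzero affine function of $c$, so both
vanish. Eq.~(\ref{free}) then gives $\Lambda f_k\to0$ and $\Lambda f_k^\#\to0$.
Otherwise $p_k$ is constant and $\omega_k$ converges. Then $f$ and $f^\#$ solve the
same limiting equation, so both lie in the domain of $\cN$ and $f=f^\#$. By
Eq.~(\ref{free}) the norms $\|\Lambda f_k\|$ and $\|\Lambda f_k^\#\|$ tend to
$\|\Lambda f\|$, so the weak convergence of $\Lambda f_k$ and $\Lambda f_k^\#$ to
$\Lambda f$ is strong. Both cases are contradictory, and Eq.~(\ref{claim}) follows.

By Eq.~(\ref{neumann}), $R_\#\to R$ uniformly on the line $\re z=z_0$. For
$z\in\Omega$ to the left of this line, put $z'=z_0+i\,{\rm Im}\,z$. Then
\be R(z)=R(z')\big[1-(z'-z)R(z')\big]^{-1},\qquad
\big[1-(z'-z)R(z')\big]^{-1}=1+(z'-z)R(z), \ee
and the last operator is uniformly bounded. For large $N,P$ the same inverse
therefore exists with $R_\#(z')$ in place of $R(z')$, and $R_\#(z)\to R(z)$
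uniformly. To the right of the line Eq.~(\ref{neumann}) applies directly. Thus
$\|R_\#\|\le C$ on $\Omega$. The spectral projectors of $K_\#$ and $K$ for the circle
$|z-\mu|=\delta/2$ are close in norm and so have equal rank. We conclude that
{\em $K_\#$ has exactly one eigenvalue $\mu_\#$ with real part above $\mu-\delta$.
It is simple and lies inside that circle.} It is real, because $K_\#$ commutes with
complex conjugation.

The rate of convergence is set by the decay of the expansion coefficients of $\phi$.
Put $\Phi(P)=\|\Lambda1_{|p|>P}\phi\|$, which is at most $C$ by Eq.~(\ref{energy}).
We have $\phi=R^A(z_0)(z_0-\mu+B)\phi$, and $B$ changes $p$ by at most $q$. So
Eq.~(\ref{hypo}) gives $\Phi(P)\le CP^{-1/3}\Phi(P-q)$ for $P\ge1$. Iterating
$\lfloor P/q\rfloor$ times,
\be \Phi(P)\le\exp\Big(CP-\frac{P\ln P}{3q}\Big). \label{Fourier}\ee
For the Hermite coefficients we use an exponential weight in the manner of Agmon
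\cite{Ag}. Fix $0<\theta<1$ and put
\be \ell=\sqrt{\frac{4q\gamma}3}\,\frac{N^{3/4}}{\sqrt{\ln N}},\qquad
\zeta(n)=\frac{\theta\gamma}{3\ell}\min(n,N)^{3/2},\qquad
y=e^{\zeta(\cN)}1_{|p|\le\ell}\,\phi. \ee
The increments $\Delta_n=\zeta(n+1)-\zeta(n)$ are at most
$\theta\gamma\sqrt{n+1}/2\ell$, and their maximum tends to zero as $N\to\infty$.
Take the real part of the scalar product of $(K-\mu)\phi=0$ with
$e^{\zeta(\cN)}y$. The term $u\cdot\nabla_x$ drops out. If $y_n$ is the component of
$y$ with $\cN=n$, then for large $N$ the term $c\cdot\nabla_x$ contributes at most
\be \sum_n2\sinh(\Delta_n)\,\ell\sqrt{n+1}\,\|y_n\|\|y_{n+1}\|
\le\frac{1+\theta}2\,\gamma\|\Lambda y\|^2. \ee
The term $B$ contributes at most
$C\|y\|\big(\|\Lambda y\|+e^{\zeta(N)}\Phi(\ell)\big)$, and $-\gamma\cN-\mu$
contributes at most $-\gamma\|\Lambda y\|^2+C\|y\|^2$. Hence
$\|\Lambda y\|\le C\|y\|+Ce^{\zeta(N)}\Phi(\ell)$. Also
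$\|y\|\le e^{\zeta(n_0)}+n_0^{-1/2}\|\Lambda y\|$ for any $n_0$. Taking $n_0$ to be
a large constant, we find $\|\Lambda y\|\le C+Ce^{\zeta(N)}\Phi(\ell)$, and so
\be \|1_{\cN\ge N}\,\phi\|\le Ce^{-\zeta(N)}+C\Phi(\ell). \label{Hermite}\ee
With our choice of $\ell$, both $\zeta(N)/\theta$ and $\ell\ln\ell/3q$ are asymptotic
to $\sqrt{\gamma/12q}\,N^{3/4}\sqrt{\ln N}$.

The residual of $\Pi\phi$ is
$(K-\mu)\Pi\phi=[c\cdot\nabla_x+B,\Pi]\,\phi$, and the commutator does not contain
$u$. It has norm at most $CP\sqrt N$, and it annihilates all components with $\cN<N$
and $|p|\le P-q$. In our range of $N,P$ the prefactor is absorbed by an arbitrarily
small decrease of $\theta$. Eqs.~(\ref{Fourier}) and (\ref{Hermite}) thus give, for
every $\theta<1$,
\be \|(K-\mu)\Pi\phi\|+\|(1-\Pi)\phi\|\le C\varepsilon_\#^{\,\theta/2}. \label{resid}\ee
The same holds for $K^\dagger$ and $\psi$, by reflection.

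The eigenvalue error is quadratic in these residuals. Let $\cK$ be either $K$ or
$K_\#$, with leading eigenvalue $\mu_\cK$ and projector $E$. For real $\nu$ with
$|\nu-\mu|\le\delta/4$, let $S$ be the inverse of $\cK-\nu$ on the range of $1-E$,
with $SE=0$. The maximum principle on the disc $|z-\mu|\le\delta/2$ gives
$\|S\|\le C$. For trial functions $f,g$ put $r=(\cK-\nu)f$ and
$r'=(\cK^\dagger-\nu)g$. Inserting $f=Ef+Sr$ in $\langle g,r\rangle$ yields the exact
relation
\be \mu_\cK-\nu=\frac{\langle g,r\rangle-\langle r',Sr\rangle}
{\langle g,f\rangle-\langle g,Sr\rangle}. \label{exact}\ee
Take $\cK=K_\#$, $\nu=\mu$, $f=\Pi\phi$ and $g=\Pi\psi$. The denominator tends to
one, and $\langle g,r\rangle=\langle\Pi\psi-\psi,(K-\mu)\Pi\phi\rangle$. By
Eq.~(\ref{resid}),
\be |\mu_\#-\mu|\le C\varepsilon_\#^{\,\theta}\quad\hbox{uniformly over the class (\ref{class}).} \label{mubound}\ee

For $K=K_u$, Eqs.~(\ref{Vsharp}) and (\ref{mubound}) give Eq.~(\ref{main}). For
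$K=\cL_h$ we obtain (iv). Indeed $0$ is an exact eigenvalue of $\Pi\cL_0\Pi$, so it is
the leading one, and the separation just proved keeps this branch leading as $h$
varies in a ball.

It remains to treat derivatives. A change $\xi$ of $u$ changes $\Pi K_u\Pi$ by at
most $P|\xi|$ in norm. Hence $\mu_\#$ is analytic and bounded in complex balls of
radius $1/CP$, and its $n$th derivatives are at most $C_nP^n$. Apply the
Landau-Kolmogorov inequality
$\|D^{(k)}\|_\infty\le C\|D\|_\infty^{1-k/n}\|D^{(n)}\|_\infty^{k/n}$ to
$D=\mu_\#-\mu$ along lines. The $k$th derivatives are at most
$CP^k\varepsilon_\#^{\,\theta(1-k/n)}$. Since $n$ and $\theta<1$ are arbitrary, this
completes (i). In particular $\nabla^2\lambda_\#$, like $\nabla^2\lambda$, lies between
positive constants for large $N$. Thus $h\mapsto j_\#[h]=\nabla\lambda_\#[h]$ is an
analytic diffeomorphism of $\bR^d$, and
$\nabla^2V_\#=(\nabla^2\lambda_\#)^{-1}$; the same holds without $\#$. Finally $J$
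commutes with $\Pi$, so Eq.~(\ref{refl}) makes $\mu_\#(u)$ and $\mu(u)$ even.
Eq.~(\ref{Vsharp}) then gives the fluctuation symmetry, which completes (ii).

To prove (iii), let $d=1$ and write $K_u=u\partial_x+K_0$, where
$K_0=c\,\partial_x-\gamma\cN+U'b$ and $b=(a^\dagger-a)/2+F/2\gamma$. We seek
$f=\sum_{l=0}^mu^{-l}\phi_l$ and $\nu=\sum_{l=1}^mu^{-l}\nu_l$, with $\phi_0=1$ and
$\langle1,\phi_l\rangle=0$ for $l\ge1$. Matching powers of $u$ requires
\be \partial_x\phi_{l+1}=-K_0\phi_l+\sum_{k=1}^l\nu_k\phi_{l-k},\qquad
\gamma\cN\overline{\phi_l}+\nu_l=\overline{U'b\phi_l}-\sum_{k=1}^{l-1}\nu_k\overline{\phi_{l-k}}. \ee
The second equation, for $l\ge1$, is the solvability condition for the first. Its
right side involves $\phi_l$ only through $\phi_l-\overline{\phi_l}$, which is known
from the preceding step, so it determines $\nu_l$ and $\overline{\phi_l}$. By
induction $\phi_l$ has degree at most $2l$ in $c$ and wave numbers at most $lq$, and
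$(K_u-\nu)f=O(u^{-m})$. Pair this relation with $\psi$. Since
$\langle\psi,1\rangle\ge1/C$ by compactness, we get $\mu(u)=\nu+O(u^{-m})$.

Let $g$ be $Jf$ with $u$ replaced by $-u$. By Eq.~(\ref{refl}) and the evenness of
$\mu$, we have $(K_u^\dagger-\nu)g=O(u^{-m})$. If $N\ge2m$ and $P\ge mq$, both $f$
and $g$ lie in the range of $\Pi$. Then $\langle g,r\rangle$ and $\langle g,f\rangle$
are the same for $K$ and $K_\#$. By Eq.~(\ref{exact}), $\mu-\nu$ and $\mu_\#-\nu$ both
equal $\langle g,r\rangle/\langle g,f\rangle+O(u^{-2m})$. As $\mu$ and $\mu_\#$ are
bounded, the minimizers in Eq.~(\ref{Vsharp}) satisfy $|u-j|\le C$, and the first
part of (iii) follows. The lowest orders are $\phi_1=-Ub1$, $\nu_1=0$, and
\be \partial_x\phi_2=U'c\,b1-\frac\gamma2Uc+UU'b^21,\qquad
\nu_2=-\langle Ub^\dagger1,\partial_x\phi_2\rangle=-\frac\gamma4\overline{U^2}. \ee
Evenness gives $\mu(u)=\nu_2u^{-2}+O(u^{-4})$. Minimizing over $|u-j|\le C$ then
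gives Eq.~(\ref{tail}).

The degree $q$ entered the proofs of (i), (ii) and (iv) only through
Eq.~(\ref{Fourier}) and the residual, and these statements extend to every
real-analytic $U$. Put $\chi=\exp[s\min(|p|,k)]$ with $s>0$ small. Young's inequality
gives $\|\chi B\chi^{-1}f\|\le C\|\Lambda f\|$, uniformly in $k$. By
Eq.~(\ref{hypo}),
$\|\Lambda\chi\phi\|\le Ce^{sP_0}+CP_0^{-1/3}\|\Lambda\chi\phi\|$ for any $P_0\ge1$.
Fixing $P_0$ large and letting $k\to\infty$, we get
$\|\Lambda e^{s|p|}\phi\|\le C$. Both $\Phi(P)$ and $\|1_{|p|>P}B\Pi\phi\|$ are then at
most $Ce^{-sP}$. The rest of the argument, with $\ell=N^{3/4}$, is unchanged and
gives $\varepsilon_\#=e^{-N^{3/4}/C}+e^{-P/C}$.

We may now compare the two schemes. By (ii), the parametric rule
$V_\#=h\cdot j_\#[h]-\lambda_\#[h]$ of \cite{AE} yields one smooth convex function on
all of $\bR^d$. The Hellmann-Feynman theorem gives the current without numerical
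differentiation, as $j_\#=u+(2/\gamma)\langle\psi_\#,\nabla_x\phi_\#\rangle$, where
$\phi_\#,\psi_\#$ are the right and left eigenvectors with unit overlap. The minimum
of $V_\#$ is $-\lambda_\#[0]=O(\varepsilon_\#^{\,\theta})$. It may be subtracted
without affecting (i) or (ii). By Eq.~(\ref{main}), accuracy $\epsilon$ at
{\em every} current is reached with $N=O(\ln^{4/3}\epsilon^{-1})$ and
$P=O(\ln\epsilon^{-1})$, that is, with matrices of order
$O(\ln^{7d/3}\epsilon^{-1})$. The fixed basis needs $N\ge|j|^2/4$ merely to return a
finite value. For the parameters $U_0=\gamma=F=\Theta=1$ of \cite{AE},
Eq.~(\ref{tail}) reads $V[j]=(j-1)^2/4+1/(8j^2)+O(j^{-4})$. This proves the parabolic
tails seen in \cite{FPS} and gives their first correction.

In this paper the exponents in $\varepsilon_\#$ are explicit, but we do not claim
that they are optimal. The constants $C$ and $N_0$ come in part from compactness and
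have not been evaluated, so our estimates do not certify any particular small
truncation, and we report no numerical results. The constants may also grow with
$d$. Control of that growth is what would be needed to carry uniform error bounds
to the systems with many degrees of freedom for which the variational method was
first proposed.

\end{document}
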